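\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathpazo}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\sgn}{\operatorname{sgn}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{remark}
\newtheorem{Rk}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title[A Noetherian proof]{A Noetherian proof of the Euclidean dynamical Mordell-Lang theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the Noetherianity of the ring of convergent power series, we give an elementary proof of Scanlon's dynamical Mordell-Lang theorem for real analytic maps near a fixed point. Neither o-minimality nor an interpolation of the orbit is needed: along suitable arithmetic progressions, an analytic function of the orbit either is eventually zero or has a leading term. The proof covers all products of univariate maps, including those with parabolic factors such as $x-x^3$, to which the original argument does not apply.
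\end{abstract}

\maketitle

\section{Introduction}

The dynamical Mordell-Lang conjecture of Ghioca and Tucker~\cite{GT} predicts the times at which an orbit may visit a subvariety.

\begin{conj}
\label{DML}
If $\Phi$ is an endomorphism of a quasiprojective complex variety, $a$ is a point and $X$ is a closed subvariety, then $\{m\in\NN : \Phi^{\circ m}(a)\in X\}$ is a finite union of points and arithmetic progressions.
\end{conj}

The standard approach, which goes back to Skolem, extends $m\mapsto\Phi^{\circ m}(a)$ along progressions to $p$-adic analytic functions and then studies zeros of such functions; see~\cite{BGT}. Scanlon~\cite[Theorem 3.10]{Sc} found a real counterpart. He obtains the conclusion of Conjecture~\ref{DML} near a fixed point, for real \emph{analytic} $\Phi$ and $X$, when an iterate of $\Phi$ is conjugate to a product of a fractional linear map and a monomial map whose matrices have positive eigenvalues. The theorem also asserts this conclusion for every product of univariate maps. His proof, the only one of which we are aware, passes definable curves through the orbit and invokes a deep theorem, the o-minimality of $\RR_{an,\exp}$~\cite{DM,DMM}.

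In this note we work with the orbit as a bare sequence. Its coordinates are convergent power series in finitely many sequences such as $1/m$, $m2^{-m}$ and $\exp(-3^m)$, and the monomials in these are totally ordered by their rates of decay. Krull's intersection theorem shows that such a series, unless it is eventually zero, has a leading term, and hence only finitely many zeros. Lemmas~\ref{lead} and~\ref{exppoly} and Proposition~\ref{normal} carry this out and prove the first assertion of the theorem.

The second assertion needs a separate argument. In~\cite[Fact 3.9]{Sc} it is reduced to the first by the claim that the second iterate of a parabolic germ is analytically conjugate to a fractional linear map. However, the Leau-Fatou conjugacy exists only on a petal. For instance, every iterate of $x-x^3$ has a fixed point of multiplicity three, which no fractional linear map has. We treat parabolic factors in Lemmas~\ref{expansion} and~\ref{flat}, where Noetherianity is again the main point.

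The ingredients have precedents. Finding a leading monomial by a finiteness argument is basic to the theories of generalized power series and transseries~\cite{DS,vdH}, and Scanlon~\cite{Sc08} used Noetherianity to isolate dominant monomials in a nonarchimedean version of the present problem. The expansion in Lemma~\ref{expansion} is classical; compare~\cite[Chapter 8]{dB}. Lemma~\ref{flat} is a discrete form of two familiar observations: generators of an ideal stable under a derivation satisfy a linear differential system, and Gronwall's inequality forbids flat solutions at a regular singular point (see~\cite{Ta} for a related use of that inequality).

Section~\ref{noeth} contains the commutative algebra and Section~\ref{main} the proof of the theorem. Section~\ref{concl}, on which the proof does not depend, refines the univariate case and discusses the limits of the method.

\section{Noetherianity}
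\label{noeth}

Sequences are real and indexed by $m$, and we identify two sequences which agree for all large $m$. Thus a \emph{nonzero} sequence is one which is not eventually zero; it might still have infinitely many zeros. A \emph{null} sequence is one which tends to $0$. For positive sequences we write $\gamma'\prec\gamma$ if $\gamma'/\gamma$ is null.

\begin{Def}
A sequence $z$ in $\RR^n$ is \emph{non-oscillating} if it converges and, for every function $H$ analytic at its limit, either $H(z(m))=0$ for all large $m$ or $H(z(m))\neq0$ for all large $m$.
\end{Def}

\begin{Def}
For a finite tuple $z$ of null sequences, $\RR\{z\}$ is the ring of all sequences $H(z(m))$, where $H$ is a real convergent power series. For the empty tuple this ring is $\RR$.
\end{Def}

The elements of $\RR\{z\}$ converge, and in particular are bounded. The ring is \emph{closed under analytic functions}: if $h_1,\ldots,h_k\in\RR\{z\}$ and $G$ is analytic at the limit of $(h_1,\ldots,h_k)$, then $G(h_1,\ldots,h_k)\in\RR\{z\}$.

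We use three textbook results; see~\cite{Ruiz} for the first and \cite[Theorem 7.5 and Corollary 10.19]{AM} for the others.

\begin{fact}
The ring of real convergent power series in finitely many variables is a Noetherian local ring. A finitely generated algebra over a Noetherian ring is Noetherian (Hilbert). Every ideal $J$ of a Noetherian local ring with maximal ideal $\fm$ satisfies $J=\bigcap_{k\geq1}(J+\fm^k)$ (Krull).
\end{fact}

As a quotient of a ring of convergent power series, $\RR\{z\}$ is Noetherian and local. Its maximal ideal $\fm$ is generated by the entries of $z$.

\begin{lem}
\label{lead}
Let $x$ and $y$ be finite tuples of null sequences, where $y$ is nonempty and has positive entries. Suppose that the set of monomials in $y$, regarded as sequences, is totally ordered by $\prec$. Then every nonzero $h\in\RR\{x,y\}$ has the form
$$h=g\gamma+O(\gamma'),$$
where $g\in\RR\{x\}$ is nonzero and $\gamma'\prec\gamma$ are monomials in $y$.
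\end{lem}

\begin{proof}
For a monomial $\gamma$, let $I_\gamma$ be the ideal generated by the monomials $\gamma'\prec\gamma$. Call $\gamma$ \emph{too large} if $h\in I_\gamma$, and let $J$ be the ideal generated by the monomials which are not too large.

We claim that $h\in J$. This is clear if $1$ is not too large. Otherwise fix $k\geq1$. Only finitely many monomials lie outside $\fm^k$, and $1$ is among them. Let $\gamma$ be the smallest of these which is too large. Every smaller monomial lies in $J$ or in $\fm^k$, so $h\in I_\gamma\subseteq J+\fm^k$. Krull's theorem gives the claim.

Write $h$ as a finite combination of monomials which are not too large, and now let $\gamma$ be the largest of them. Then $h\in G\gamma+I_\gamma$ for some $G\in\RR\{x,y\}$. Modulo the ideal generated by the $y_j$, the element $G$ is congruent to some $g\in\RR\{x\}$. As $y_j\gamma\prec\gamma$, we get $h\in g\gamma+I_\gamma$, and $g\neq0$ because $h\notin I_\gamma$. Finally, each element of $I_\gamma$ is $O(\gamma')$ for some monomial $\gamma'\prec\gamma$.
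\end{proof}

\section{Main theorem}
\label{main}

We shall split each orbit into finitely many non-oscillating subsequences. We begin with the rates of decay which occur for fractional linear and monomial maps.

\begin{notation}
A \emph{term} is a sequence $m^k\rho^m$ with $k\in\ZZ$ and $\rho>0$. The terms form a group totally ordered by $\prec$. An \emph{exponential polynomial} is a real linear combination of terms with $k\geq0$.

Let $V$ be the real span of $\log m$ and the unbounded terms. Every nonzero element of $V$ tends to $\pm\infty$, so the group $\exp(V)$ is also totally ordered by $\prec$. It contains every term, since $m^k\rho^m=\exp(k\log m+m\log\rho)$. Let $\cT$ be the union of the rings $\RR\{y\}$, where $y$ ranges over finite tuples of null elements of $\exp(V)$.
\end{notation}

The ring $\cT$ is closed under analytic functions. By Lemma~\ref{lead} with $x$ empty, each nonzero element of $\cT$ is asymptotic to a nonzero constant times a positive sequence. Hence \emph{every sequence in $\RR^n$ with coordinates in $\cT$ is non-oscillating}.

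\begin{lem}
\label{exppoly}
Let $P$ and $Q\neq0$ be exponential polynomials. Each of $P/Q$ and $e^P$ belongs to $\cT$ if it is bounded.
\end{lem}

\begin{proof}
A bounded linear combination of terms involves only $1$ and null terms, and so lies in $\cT$. If $P/Q$ is bounded, divide $P$ and $Q$ by the largest term of $Q$. Both become bounded and the denominator acquires a nonzero limit, so $P/Q\in\cT$. If $e^P$ is bounded, write $P=v+P_0$ with $v\in V$ and $P_0$ a bounded combination of terms. Then $e^{P_0}\in\cT$, while $e^v$ is bounded and therefore is $1$ or null.
\end{proof}

\begin{Def}
Let $\Phi$ be a real analytic map near the origin of $\RR^n$ which fixes the origin. Consider its conjugates $\alpha\circ\Phi\circ\alpha^{-1}$ by real analytic changes of coordinates fixing the origin. We call $\Phi$ \emph{strongly projectively linearizable} if one of them is a fractional linear map given by an $(n+1)\times(n+1)$ matrix whose eigenvalues are real and positive. We call $\Phi$ \emph{strongly monomializable} if one of them is
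$$t\mapsto\lambda\cdot t^M:=\Big(\lambda_i\prod_j t_j^{M_{i,j}}\Big)_{1\leq i\leq n},$$
where $\lambda\in(\RR^\times)^n$ and $M$ is a matrix of nonnegative integers whose eigenvalues are real and positive.
\end{Def}

These are the notions of~\cite{Sc}, except that we have dropped some restrictions on monomial maps which we do not need.

\begin{convention}
Fix an open neighborhood $U$ of the origin on which the changes of coordinates are analytic isomorphisms and the conjugacies hold. For a product of univariate maps, $U$ is a small cube $(-\epsilon,\epsilon)^n$ depending only on the map. A point $a$ is \emph{close enough to the origin} if its orbit stays in a compact set $K\subseteq U$. This includes every point of an invariant neighborhood with compact closure in $U$. A \emph{closed real analytic variety} is a closed analytic subset of an open set containing $K$.
\end{convention}

\begin{Rk}
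Compactness is implicit in~\cite{Sc}, where $\alpha^{-1}$ and the equations of the variety enter as restricted analytic functions. The theorem is false without it: for $\Phi(t)=2t$ and any $a\neq0$, every subset of the orbit is a closed analytic subset of $\RR$. The same happens in $(-1,1)$ for $\Phi(t)=t+\frac14t^3(1-t^2)$.
\end{Rk}

\begin{prop}
\label{normal}
Suppose that some iterate $\Phi^{\circ N}$, $N\geq1$, is a Cartesian product of maps each of which is strongly projectively linearizable or strongly monomializable. If $a$ is close enough to the origin, then $\NN$ is a finite union of arithmetic progressions along each of which the orbit of $a$ is non-oscillating.
\end{prop}

\begin{proof}
Treating each residue class modulo $N$ separately, we may assume that $N=1$. Let $\alpha$ be the product of the changes of coordinates, and let $b(m)$ be the block of coordinates of $\alpha(\Phi^{\circ m}(a))$ belonging to one factor.

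If the factor is fractional linear with matrix $L$, then $(b(m),1)$ is proportional to $L^m(b(0),1)$. By the Jordan form, the entries of the latter vector are exponential polynomials. So the coordinates of $b$ have the form $P/Q$.

If the factor is $\lambda\cdot t^M$, write $b(0)=\sigma(0)\cdot e^{\ell(0)}$ coordinatewise, with the entries of $\sigma(0)$ in $\{-1,0,1\}$. Then $b(m)=\sigma(m)\cdot e^{\ell(m)}$, where
$$\sigma(m+1)=\sgn(\lambda)\cdot\sigma(m)^M,\qquad \ell(m+1)=M\ell(m)+\log|\lambda|.$$
The sequence $\sigma$ is an orbit in a finite set, so it is eventually periodic. The vector $(\ell(m),1)$ is an orbit of a linear map whose eigenvalues are $1$ and those of $M$, so its entries are exponential polynomials.

Let $q$ be a common eventual period of the sequences $\sigma$, and let $0\leq j<q$. The substitution $m\mapsto qm+j$ preserves exponential polynomials. Hence each coordinate of $\alpha(\Phi^{\circ(qm+j)}(a))$ has one of the forms $0$, $P/Q$, $\pm e^P$. Being bounded, it lies in $\cT$ by Lemma~\ref{exppoly}. The limit belongs to $\alpha(K)$, where $\alpha^{-1}$ is analytic, so the coordinates of $\Phi^{\circ(qm+j)}(a)$ lie in $\cT$ as well.
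\end{proof}

This is all that the first assertion of the theorem requires. For products of univariate maps we must also understand parabolic orbits.

\begin{Def}
A positive null sequence $x$ is \emph{parabolic} if $x(m+1)=f(x(m))$ for a convergent power series $f(t)=t-ct^{p+1}+\cdots$ with $p\geq1$ and $c\neq0$. Necessarily $c>0$, as otherwise $x$ would eventually increase. A sequence is \emph{flat} if it is $O(m^{-s})$ for every $s$.
\end{Def}

In the next two lemmas $x=(x_1,\ldots,x_r)$ is a tuple of parabolic sequences, with associated series $f_i(t)=t-c_it^{p_i+1}+\cdots$.

\begin{lem}
\label{expansion}
Each sequence $mx_i^{p_i}$ is bounded. If $g\in\RR\{x\}$ is not flat, then there is an $s$ such that $|g(m)|\geq m^{-s}$ for all large $m$.
\end{lem}

\begin{proof}
Let $\cL$ be the ring spanned by the sequences $m^\nu(\log m)^k$ with $\nu\in\RR$ and $k\in\NN$. These sequences are totally ordered by $\prec$. For $s>0$ put $\cL_s=\cL+O(m^{-s})$. We need two closure properties.

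(i) \emph{If a tuple $u$ of elements of $\cL_s$ converges and $G$ is analytic at its limit, then $G(u)\in\cL_s$.} Write $u=\lim u+L+O(m^{-s})$, where the entries of $L$ are null elements of $\cL$. Then $L=O(m^{-\eta})$ for some $\eta>0$, and it suffices to replace $G$ by a Taylor polynomial of degree at least $s/\eta$.

(ii) \emph{If $w(m+1)-w(m)\in\cL_s$ and $s\neq1$, then $w/m\in\cL_s$.} As a space of functions, $\cL$ is closed under differentiation and integration. So by the Euler-Maclaurin formula, the partial sums of an element of $\cL$ lie in $\cL_{s'}$ for every $s'$. The partial sums of a sequence which is $O(m^{-s})$ are a constant plus $O(m^{1-s})$.

Fix $i$ and drop it from the notation. The function $F(t)=f(t)^{-p}-t^{-p}$ is analytic at $0$, with $F(0)=pc>0$. The sequence $w=x^{-p}$ satisfies
$$w(m+1)-w(m)=F(x(m)),\qquad x=m^{-1/p}(w/m)^{-1/p}.$$
Thus $w/m\to pc$. This proves the first assertion and shows that $x\in\cL_s$ for $0<s\leq1/p$. If $x\in\cL_s$ with $s$ irrational, then (i), (ii) and (i) show in turn that $F(x)$, $w/m$ and $(w/m)^{-1/p}$ lie in $\cL_s$, whence $x\in\cL_{s+1/p}$. By induction $x$ lies in every $\cL_s$.

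By (i), $g$ lies in every $\cL_s$. Choose $s$ so that $g$ is not $O(m^{-s})$, and write $g=L+O(m^{-s})$ with $L\in\cL$. The largest summand of $L$ is not $O(m^{-s})$, so $m^s|L|\to\infty$ and therefore $m^s|g|\to\infty$.
\end{proof}

\begin{lem}
\label{flat}
Every flat element of $\RR\{x\}$ is zero.
\end{lem}

\begin{proof}
Let $A$ be the ring of sequences generated over $\RR\{x\}$ by $1/m$ and the $u_i=mx_i^{p_i}$. It is Noetherian, and its elements are bounded. Writing $h^+(m)=h(m+1)$, we claim that
\begin{equation}
\label{shift}
h^+-h\in m^{-1}A\quad\text{for all }h\in A.
\end{equation}
The elements with this property form a subring, so it suffices to check generators. Note that $x_i^{p_i}=u_i/m$, so that $x_i^+\in x_i(1+m^{-1}A)$. We may assume that $1/m$ is one of the $x_i$, since it is parabolic for $t/(1+t)$. If $h=H(x)\in\RR\{x\}$, then $h^+-h=H(x^+)-H(x)$ is an $\RR\{x\}$-linear combination of the $x_i^+-x_i$, and so lies in $m^{-1}A$. Also
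$$u_i^+=(1+1/m)\,m\,(x_i^+)^{p_i}\in u_i(1+m^{-1}A).$$
This proves~\eqref{shift}.

The flat elements of $A$ form an ideal. Let $v=(v_1,\ldots,v_k)$ be a column of generators. By~\eqref{shift}, each $m(v_i^+-v_i)$ belongs to $A$, and it is flat. Hence $v^+=v+m^{-1}Bv$ for a matrix $B$ over $A$. As $B$ is bounded, there is a $C>0$ such that
$$\|v(m+1)\|\geq(1-C/m)\,\|v(m)\|\quad\text{for all large }m.$$
Since $(1+1/m)^{C+1}(1-C/m)\geq1$ for large $m$, the nonnegative sequence $m^{C+1}\|v(m)\|$ is eventually nondecreasing. It tends to $0$ because $v$ is flat. So $v=0$.
\end{proof}

For attracting fixed points we use, as in~\cite{Sc}, the classical coordinates of K{\oe}nigs and B\"ottcher \cite[Theorems 8.2 and 9.1]{Mi}.

\begin{fact}
\label{KB}
Let $f\not\equiv0$ be a real analytic germ in one variable with $f(0)=0$, and let $\mu=f'(0)$. If $0<|\mu|<1$, there is a real analytic change of coordinate $\alpha$ with $\alpha\circ f=\mu\alpha$. If $\mu=0$, there is one with $\alpha\circ f=\pm\alpha^d$, where $d\geq2$.
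\end{fact}

The statements in~\cite{Mi} are over $\CC$. To obtain the real ones, first make the leading coefficient $\pm1$ by a real scaling if $\mu=0$. In both cases the conjugacy with $\alpha'(0)=1$ is then unique, and hence real.

\begin{prop}
\label{split}
Let $\Phi=f_1\times\cdots\times f_n$ be a product of univariate real analytic maps fixing $0$, and let $a$ be close enough to the origin. For $j\in\{1,2\}$, the sequence $z(m)=\Phi^{\circ(2m+j)}(a)$ is non-oscillating.
\end{prop}

\begin{proof}
Fix $i$ and put $\mu=f_i'(0)$. If $|\mu|>1$, only the orbit of $0$ stays in a small interval $(-\epsilon,\epsilon)$, so $a_i=0$. If $a_i=0$, or $f_i\equiv0$, or $f_i^{\circ2}$ is the identity, then $z_i$ is constant. For small $\epsilon$ the remaining cases are as follows, with $\alpha$ as in Fact~\ref{KB}.
\begin{itemize}
\item If $0<|\mu|<1$, then $z_i(m)=\alpha^{-1}(c|\mu|^{2m})$ for a constant $c$.
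\item If $\mu=0$, then $z_i(m)=\alpha^{-1}(\pm\exp(-cd^{2m}))$, with $c>0$ and a sign independent of $m$.
\item If $|\mu|=1$, then on $[-\epsilon,\epsilon]$ the map $f_i^{\circ2}$ has positive derivative and fixes only $0$. Thus $z_i$ is monotone, has constant sign and tends to $0$, so $z_i$ or $-z_i$ is parabolic.
\end{itemize}

Let $x$ list the parabolic sequences which occur. Let $y$ list $e^{-m}$ together with the sequences $|\mu|^{2m}$ and $\exp(-cd^{2m})$ which occur; these lie in $\exp(V)$. The coordinates of $z$ belong to $\RR\{x,y\}$, and so does $h=H(z)$ for any $H$ analytic at the limit of $z$.

If $h\neq0$, write $h=\gamma\,(g+O(\gamma'/\gamma))$ as in Lemma~\ref{lead}. The logarithm of $\gamma'/\gamma$ tends to $-\infty$ and is a linear combination of $m$ and sequences $d^{2m}$, so $\gamma'/\gamma=O(e^{-\eta m})$ for some $\eta>0$. By Lemmas~\ref{flat} and~\ref{expansion}, $|g(m)|\geq m^{-s}$ for some $s$ and all large $m$. Hence $h(m)\neq0$ for all large $m$.
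\end{proof}

\begin{thm}
\label{mainthm}
Let $\Phi$ be a real analytic map near the origin of $\RR^n$ which fixes the origin. Suppose that either
\begin{itemize}
\item[(a)] some positive iterate of $\Phi$ is a product of strongly projectively linearizable maps and strongly monomializable maps, or
\item[(b)] $\Phi$ is a product of univariate maps.
\end{itemize}
Let $a$ be close enough to the origin and let $X$ be a closed real analytic variety. Then $\{m\in\NN:\Phi^{\circ m}(a)\in X\}$ is a finite union of points and arithmetic progressions. In case (b) the progressions may be taken to have modulus $2$.
\end{thm}

\begin{proof}
By Proposition~\ref{normal} or~\ref{split}, the positive integers are covered by finitely many progressions along each of which the orbit is non-oscillating. Fix one of them. Near the corresponding limit, which lies in $K$, the set $X$ is the common zero set of finitely many analytic functions. Each of these is eventually zero or eventually nonzero along the progression. So along it the orbit eventually stays in $X$ or eventually avoids $X$.
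\end{proof}

\section{Concluding observations}
\label{concl}

We close with a refinement and a comment on the limits of the method.

First, the abstract of~\cite{Sc} says more than its theorem: in case (b), the zero set of $H(\Phi^{\circ m}(a))$ is said to be finite, a parity class, or $\NN$. This needs a small correction. For $\Phi=(t_1^2,t_2^2)$, $a=(c,-c)$ with $c\neq0$, and $H=t_1-t_2$, the zero set is $\NN\smallsetminus\{0\}$. For $\Phi=(-t_1/2,t_2/2)$, $a=(c,c)$ and $H=(t_1-t_2)(2t_2-c)$, it consists of $1$ and the even numbers. The following form is correct.

\begin{prop}
In the setting of Proposition~\ref{split}, let $H$ be analytic on the cube $U$. If $H(\Phi^{\circ m}(a))=0$ for infinitely many $m$ of a given parity, then this holds for all $m\geq1$ of that parity.
\end{prop}

\begin{proof}
Here we do interpolate, using the Leau-Fatou theorem \cite[\S10]{Mi}: for a real germ $f(t)=t-ct^{p+1}+\cdots$ with $c>0$, there is a holomorphic function $\psi$ on a right half-plane, positive and decreasing on the real axis, such that $\psi(t+1)=f(\psi(t))$ and $\psi(t)\to0$ uniformly as $\operatorname{Re}t\to\infty$. A parabolic sequence for $f$ equals $\psi(m+t_0)$ for some real $t_0$ and all large $m$. So each parabolic sequence in the proof of Proposition~\ref{split} extends to the monotone analytic function $f^{\circ(-k)}(\psi(t+t_0+k))$ on $[0,\infty)$, where $k$ is large. The explicit formulas there extend the other coordinates. We obtain an analytic curve $z:[0,\infty)\to U$.

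Lemma~\ref{lead} and its proof hold unchanged for germs at $+\infty$ of functions of a real variable. So if the germ of $H(z(t))$ is nonzero, it equals $\gamma\,(g+O(e^{-\eta t}))$, where $\gamma>0$ and $g$ is a nonzero bounded holomorphic function on a right half-plane. Such a function cannot vanish at all large integers, by the Blaschke condition \cite[Theorem 15.23]{Rudin}. Lemmas~\ref{flat} and~\ref{expansion} then give $H(z(m))\neq0$ for all large $m$, contrary to hypothesis. Hence the germ is zero, and $H(z(t))$ vanishes on $[0,\infty)$ by analytic continuation.
\end{proof}

Secondly, the ordering of monomials is where the hypothesis on eigenvalues enters, and some such hypothesis is necessary. Yang~\cite[Proposition 1.4]{Yang} constructs a contracting diagonal linear map of $\CC^2$ with an orbit whose set of visits to an analytic curve is infinite but contains no infinite progression. On the other hand, o-minimality gives information about several independent iteration counts, as explained in \cite[\S4]{Sc}. Monomials in several counts are not totally ordered, and our argument does not recover that information.

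\end{document}
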